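\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\mesh}{\operatorname{mesh}}

\begin{document}
\title[Singular conjugacies of affine IETs]{A short proof that central affine interval exchanges have a singular conjugacy to an IET}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Trujillo and Ulcigrai. For almost every interval exchange transformation $T_0$, an affine interval exchange with the rotation number of $T_0$ and with log-slope vector in $E_{cs}(T_0)\setminus E_s(T_0)$ is topologically conjugate to $T_0$, and its unique invariant probability measure is singular. Both conclusions come from comparing the lengths of two intervals inside one floor of a Rohlin tower. The required bound on renormalized slopes comes from the ergodic theorem and uses forward renormalization only. The proof also shows that there is no point at which the conjugacy has a finite non-zero derivative.
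\end{abstract}
\maketitle

\section{Introduction and main results}

Since Poincar\'e, two questions have guided the study of circle maps without periodic points: whether such a map is conjugate to a rotation, and how regular the conjugacy is. On surfaces of higher genus, the role of rotations is played by \emph{interval exchange transformations} (IETs). The simplest maps for which the two questions then arise are the \emph{affine} interval exchange transformations (AIETs).

F.~Trujillo and C.~Ulcigrai \cite{TU} found a large class of AIETs for which the conjugacy exists but is singular. The purpose of this note is to give a simpler proof of their theorem. We recall the context in \S\ref{ss:context}, and describe the theorem and the proof in \S\ref{ss:flags} and \S\ref{ss:proof}.

\subsection{Singular conjugacies and wandering intervals}\label{ss:context}
A piecewise linear circle homeomorphism with irrational rotation number is conjugate to a rotation by Denjoy's argument. Its invariant measure is often singular, as shown by M.~Herman \cite{He} for two break points and by I.~Liousse \cite{Li} for more. In higher genus the conjugacy itself may fail to exist. AIETs with wandering intervals were constructed by G.~Levitt \cite{Le} and by R.~Camelier and C.~Gutierrez \cite{CG}, and S.~Marmi, P.~Moussa and J.-C.~Yoccoz \cite{MMY10} showed that they occur for almost every rotation number in genus at least two.

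\subsection{Log-slopes and the Oseledets filtration}\label{ss:flags}
Let $T$ be an AIET with the same combinatorial rotation number as a typical IET $T_0$, and let $\omega$ be the vector of logarithms of its slopes. Renormalization acts on $\omega$ by the Zorich cocycle, which has stable and central-stable spaces $E_s(T_0)\subset E_{cs}(T_0)$. M.~Cobo \cite{Co} showed that the position of $\omega$ with respect to these spaces governs the regularity of the conjugacy; in particular, stable vectors give $C^1$ conjugacies. The central case is the following.

\begin{theorem*}[Trujillo--Ulcigrai]
For almost every $T_0$, if $\omega\in E_{cs}(T_0)\setminus E_s(T_0)$, then $T$ is $C^0$-conjugate but not $C^1$-conjugate to $T_0$, and the unique invariant probability measure of $T$ is singular.
\end{theorem*}

For periodic rotation numbers, the absence of wandering intervals is due to X.~Bressaud, A.~Bufetov and P.~Hubert \cite{BBH}. As explained in \cite{TU}, other routes to the two halves of the theorem pass through the a priori bounds of \cite{GU} and through the work of Cobo \cite{Co} and W.~Veech \cite{Ve84}. The results of \cite{TU} have since been used in \cite{Tr,BFKT,FK}.

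\subsection{The proof and its relation to earlier work}\label{ss:proof}
We keep from \cite{TU} the plan of working at times when the renormalized slopes are bounded and the next incidence matrix is positive and bounded. We also keep the reason why such times exist, namely that the cocycle acts trivially transversally to its symplectic part. Each of the three steps is then done differently.

\begin{itemize}
\item \emph{Conjugacy} (\S\ref{s:conj}). At such a time, every floor of the next partition shares its parent with a floor of comparable length, so the mesh drops by a fixed factor. This replaces Cobo's series criterion for wandering intervals and the decomposition of Birkhoff sums.
\item \emph{Singularity} (\S\ref{s:sing}). Every floor contains an affine copy of a deeper inducing interval, so a finite non-zero derivative at a single point forces the renormalized slopes to approach $1$. This replaces the analysis of an invariant density and the ``high singularities'' condition of \cite{TU}. No control of the heights or measures of the towers is needed.
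\item \emph{Full measure} (\S\ref{s:full}). A large renormalized log-slope vector is almost parallel to $E_s$, so it is contracted on average. This replaces the natural extension, zippered rectangles, the two-sided Oseledets splitting and the angle estimates.
\end{itemize}

These arguments have classical ancestors. Bounded distortion is the usual way to shrink dynamical partitions, for circle maps and in \cite{GU}. Comparing an interval with its first return is the mechanism of Veech's criterion \cite{Ve84}, also used in \cite{Co,TU}. The last step is a drift argument, similar in spirit to \cite{FuKi}. We use no result of \cite{TU}, and we do not reprove its auxiliary statement on Birkhoff sums. The facts about IETs that we quote are listed in \S\ref{s:back}; all of them are also background in \cite{TU}.

\section{Background and notation}\label{s:back}
General references for this section are \cite{Vi,Yo}. We write $|J|$ for the length of an interval and $|v|$ for the maximum norm of a vector. The associated operator norm $\|B\|$ of a non-negative matrix is its largest row sum.

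\subsection{Standard and affine interval exchanges}
Let $\A$ be an alphabet with $d\ge2$ letters. An AIET is a bijection $T$ of $[0,1)$ that is increasing and affine on each interval of a partition $(I_\alpha)_{\alpha\in\A}$ into left-closed, right-open intervals. The orders of the $I_\alpha$ and of their images are recorded by a pair $\pi=(\pi_0,\pi_1)$ of bijections $\A\to\{1,\dots,d\}$, always assumed irreducible. The \emph{log-slope vector} $\omega\in\R^\A$ is defined by $T'=e^{\omega_\alpha}$ on $I_\alpha$, and $T$ is an IET if $\omega=0$. ``Almost every IET'' refers to Lebesgue measure on the lengths $|I_\alpha|$, for each $\pi$. Almost every IET satisfies Keane's condition and is uniquely ergodic \cite{Ma,Ve82}.

\subsection{Induction and towers}
Let $T_0$ be an IET satisfying Keane's condition. Its \emph{rotation number} $\gamma(T_0)$ is the infinite path that Rauzy--Veech induction traces in the Rauzy graph. We denote by $\Aff(\gamma(T_0),\omega)$ the set of AIETs with log-slope vector $\omega$ whose induction traces the same path.

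Let $T$ belong to this set; the case $T=T_0$, $\omega=0$ is included. Throughout, \emph{level $n$} means $n$ steps of the Zorich acceleration. The induced map $T^{(n)}$ is the first return map of $T$ to an interval $I^{(n)}(T)$ with left endpoint $0$. It exchanges intervals $I^{(n)}_\alpha(T)$, with return times $q^{(n)}_\alpha$. The intervals
\[
T^j\big(I^{(n)}_\alpha(T)\big),\qquad 0\le j<q^{(n)}_\alpha,
\]
are the \emph{floors} of the \emph{tower} $\alpha$ of level $n$, and $(n,\alpha,j)$ is the \emph{label} of such a floor. The floors of level $n$ partition $[0,1)$, the map $T$ is affine on each of them, and the partitions refine as $n$ grows. We write $\mesh_n(T)$ for the largest length of a floor of level $n$.

One Rauzy--Veech step cuts each floor of the winner's tower in two, and stacks the right-hand pieces above or below the loser's tower, according to the type of the step. By induction we get:
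\begin{enumerate}
\item[(T1)] The return times, the left-to-right order of the labelled floors, and the inclusions between floors are the same for $T$ and $T_0$.
\end{enumerate}

For $n\le m$, let $(B_{n,m})_{\beta\alpha}$ be the number of floors of the tower $\beta$ of level $m$ that lie in $I^{(n)}_\alpha$. Put $B_n=B_{0,n}$, and write $B_n(T_0)$ when the map has to be specified. The following facts are standard.
\begin{enumerate}
\item[(T2)] The floors of the tower $\beta$ of level $m$ that lie in $I^{(n)}$ are the intervals $(T^{(n)})^k I^{(m)}_\beta$ with $0\le k<\sum_\alpha (B_{n,m})_{\beta\alpha}$. Those that lie in the floor $T^iI^{(n)}_\alpha$ are the images under $T^i$ of those that lie in $I^{(n)}_\alpha$.
\item[(T3)] The log-slope vector of $T^{(n)}$ is $\omega^{(n)}:=B_n\omega$.
\item[(T4)] We have $\mesh_n(T_0)\le|I^{(n)}(T_0)|\to0$. For each $n$, the matrix $B_{n,m}$ is positive for all large $m$ (see \cite[\S1.2]{MMY05}).
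\end{enumerate}

\subsection{The Oseledets filtration and the boundary}
Let $\cZ^nT_0$ be the map $T_0^{(n)}$ rescaled to $[0,1)$, so that $B_{n,m}=B_{m-n}(\cZ^nT_0)$. By Zorich \cite{Zo}, on each Rauzy class $\cZ$ has an ergodic invariant probability measure $\mathfrak m$ equivalent to Lebesgue measure, and $\log\|B_1^{\pm1}\|$ is integrable. By Oseledets' theorem, for almost every $T_0$ the exponent
\[
\theta(v)=\lim_{n\to\infty}\tfrac1n\log|B_nv|
\]
exists for every $v$, with $\theta(0)=-\infty$. The subspaces $E_s(T_0)=\{\theta<0\}$ and $E_{cs}(T_0)=\{\theta\le0\}$ are measurable and equivariant.

Let $\Omega_\pi$ be the antisymmetric matrix with entries $\mathbf 1_{\pi_1(\beta)<\pi_1(\alpha)}-\mathbf 1_{\pi_0(\beta)<\pi_0(\alpha)}$, and let $2g\geq 2$ be its rank. One can choose a basis of $\Ker\Omega_\pi$ for each $\pi$ so that the transposed inverses of the matrices $B_n$ carry basis to basis \cite[Proposition 7.6]{Yo}. Let $\partial v$ be the vector of scalar products of $v$ with the basis attached to the current permutation. Up to coordinates, this is the \emph{boundary operator} of \cite{MMY12}. By construction,
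\begin{equation}\label{eq:inv}
\partial (B_nv)=\partial v \qquad (v\in\R^\A,\ n\ge0).
\end{equation}
There are only finitely many permutations, so $B_nv\to0$ along a subsequence implies $\partial v=0$.

By Forni's theorem \cite{Fo} (see also \cite{AV}), the cocycle has $g$ positive and $g$ negative exponents on the $2g$-dimensional space $\Ker\partial=\Omega_\pi\R^\A$. Hence, for almost every $T_0$,
\begin{equation}\label{eq:ker}
E_{cs}(T_0)\cap\Ker\partial=E_s(T_0)\neq\{0\}.
\end{equation}

\section{Statements of the results}

\subsection{Main results}
A \emph{conjugacy} between $T$ and $T_0$ is a homeomorphism $h$ of $[0,1)$, necessarily increasing, with $h\circ T=T_0\circ h$. The next two statements contain Theorems 1 and 2 of \cite{TU}.

\begin{theorem}\label{t:conj}
For almost every IET $T_0$ and every $\omega\in E_{cs}(T_0)$, every $T\in\Aff(\gamma(T_0),\omega)$ is topologically conjugate to $T_0$.
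\end{theorem}

\begin{theorem}\label{t:sing}
For almost every IET $T_0$ and every $\omega\in E_{cs}(T_0)\setminus E_s(T_0)$, every $T\in\Aff(\gamma(T_0),\omega)$ is uniquely ergodic, and its invariant probability measure is singular with respect to Lebesgue measure. The conjugacy is unique, and there is no point at which it has a finite non-zero derivative. In particular, neither the conjugacy nor its inverse is $C^1$.
\end{theorem}

\subsection{The full measure condition}
Both proofs use the same renormalization times.

\begin{definition}\label{d:good}
Let $R\geq1$ be an integer and let $T_0$ satisfy Keane's condition. A time $n$ is \emph{$R$-good} for $T_0$ if there are levels $n<m<\ell$ such that:
\begin{enumerate}[(i)]
\item all entries of $B_{n,m}$ are at least $2$, and $\|B_{n,m}\|\le R$;
\item $I^{(\ell)}(T_0)\subset I^{(m)}_\beta(T_0)$ for some $\beta$, and $|I^{(\ell)}_\alpha(T_0)|\ge |I^{(n)}(T_0)|/R$ for all $\alpha$.
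\end{enumerate}
\end{definition}

Let $G_R$ be the set of IETs for which $0$ is $R$-good. Thus $n$ is $R$-good for $T_0$ exactly when $\cZ^nT_0\in G_R$. The sets $G_R$ are measurable and increase with $R$, and \emph{every IET satisfying Keane's condition belongs to one of them}. Indeed, by (T4) we can choose $m$ so that $B_m$ is a product of two positive integer matrices. We then choose $\ell$ so that $I^{(\ell)}$ lies in the leftmost interval of level $m$, and finally take $R$ large.

\begin{proposition}\label{p:full}
For almost every IET $T_0$ there is $R$ with the following property. For every $\omega\in E_{cs}(T_0)$, the vectors $\omega^{(n)}$ are bounded along an infinite sequence of $R$-good times $n$.
\end{proposition}

This plays the role of the Bounded Central condition of \cite{TU}. Here the times may depend on $\omega$, which does no harm. We prove the proposition in \S\ref{s:full}, independently of the next two sections.

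\section{Existence of the conjugacy}\label{s:conj}

We begin with a standard observation.

\begin{lemma}\label{l:h}
Let $T\in\Aff(\gamma(T_0),\omega)$. If $\mesh_n(T)\to0$, then there is a conjugacy $h$ that maps each floor of $T$ onto the floor of $T_0$ with the same label.
\end{lemma}

\begin{proof}
By (T1), there is a homeomorphism $h_n$ that maps each floor of $T$ of level $n$ affinely onto the floor of $T_0$ with the same label. For $m\ge n$, the map $h_m$ also matches the floors of level $n$. Hence
\[
\sup|h_m-h_n|\le\mesh_n(T_0),\qquad \sup|h_m^{-1}-h_n^{-1}|\le\mesh_n(T).
\]
So $h_n$ converges uniformly to a homeomorphism $h$ that matches all floors.

Fix $x$ and $n$. If $x$ is not in the top floor of a tower of level $n$, then $h(Tx)$ and $T_0(hx)$ lie in the same floor of $T_0$ of level $n$. If it is, then both lie in $I^{(n)}(T_0)$. In either case they differ by at most $|I^{(n)}(T_0)|$, which tends to $0$.
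\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conj}]
By Proposition \ref{p:full}, there are $R$, $C$ and infinitely many $R$-good times $n$ with $|\omega^{(n)}|\le C$. Fix one of them, and let $m$ be as in Definition \ref{d:good}. All floors in this proof are floors of $T$.

Let $F'$ be a floor of level $m$, and let $F=T^iI^{(n)}_\alpha$ be the floor of level $n$ that contains it. By (i) and (T2), $F$ contains a second floor $F''$ of the same tower as $F'$. Moreover, one of the intervals $T^{-i}F'$, $T^{-i}F''$ is the image of the other under at most $R$ iterates of $T^{(n)}$. The slopes of $T^{(n)}$ lie in $[e^{-C},e^{C}]$, and $T^i$ is affine on $I^{(n)}_\alpha$. Therefore $|F''|\ge e^{-RC}|F'|$. Since $|F'|+|F''|\le|F|$, we obtain
\[
\mesh_m(T)\le\frac{\mesh_n(T)}{1+e^{-RC}}.
\]
The mesh is non-increasing and this inequality holds for infinitely many $n$, so the mesh tends to $0$. Lemma \ref{l:h} gives the conjugacy.
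\end{proof}

\section{Singularity of the conjugacy}\label{s:sing}

\begin{proof}[Proof of Theorem \ref{t:sing}]
Take $T_0$ uniquely ergodic and satisfying \eqref{eq:ker} and Proposition \ref{p:full}. Let $h$ be the conjugacy just constructed, and put $\psi=h^{-1}$. Intervals written without further indication are those of $T_0$.

Suppose that $\psi$ has a derivative $D\in(0,\infty)$ at some point $y$. Let $n$ tend to infinity along the $R$-good times, let $m,\ell,\beta$ be as in Definition \ref{d:good}, and let $F$ be the floor of $T_0$ of level $n$ that contains $y$. All points of $F$ are within distance $|I^{(n)}|\to0$ of $y$. Hence $|\psi J|=D|J|+o(|I^{(n)}|)$ uniformly over intervals $J\subset F$. In particular,
\begin{equation}\label{eq:diff}
|\psi J|=(D+o(1))\,|J|\qquad\text{if } J\subset F \text{ and } |J|\ge|I^{(n)}|/R.
\end{equation}

By (i) and (T2), $F$ contains a floor $T_0^jI^{(m)}_\beta$. Fix $\alpha\in\A$ and put
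\[
U=I^{(\ell)}_\alpha,\qquad V=T_0^{(\ell)}(U).
\]
By (ii), $U$ and $V$ lie in $I^{(m)}_\beta$, and their common length is at least $|I^{(n)}|/R$. So $T_0^jU$ and $T_0^jV$ are two intervals of equal length to which \eqref{eq:diff} applies.

On the affine side, $\psi U=I^{(\ell)}_\alpha(T)$ and $\psi V=T^{(\ell)}(\psi U)$. Both lie in $I^{(m)}_\beta(T)$, on which $T^j$ is affine. Therefore
\[
e^{\omega^{(\ell)}_\alpha}=\frac{|\psi V|}{|\psi U|}=\frac{|T^j\psi V|}{|T^j\psi U|}=\frac{|\psi T_0^jV|}{|\psi T_0^jU|}\longrightarrow1 .
\]
This holds for every $\alpha$, so $\omega^{(\ell)}\to0$ along our sequence. By \eqref{eq:inv} we get $\partial\omega=0$, and \eqref{eq:ker} gives $\omega\in E_s(T_0)$, a contradiction. Thus $\psi$ has a finite non-zero derivative at no point, and the same is true of its inverse $h$. In particular neither map is $C^1$.

Since $T$ is conjugate to $T_0$, it has a unique invariant probability measure $\mu=\psi_*\mathrm{Leb}$. Any conjugacy is the distribution function of $\mu$, so it equals $h$. By Lebesgue's differentiation theorem, $h'$ exists and is finite almost everywhere, and it is the density of the absolutely continuous part of $\mu$. By the above, $h'=0$ almost everywhere. Hence $\mu$ is singular.
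\end{proof}

\section{Full measure of the condition}\label{s:full}

\begin{proof}[Proof of Proposition \ref{p:full}]
Fix a Rauzy class. By Kingman's subadditive ergodic theorem \cite{Ki}, $\frac1N\int\log\|B_N|_{E_s}\|\,d\mathfrak m$ converges to the largest exponent in $E_s$, which is negative. Fix $N$ for which this integral is negative. For an integer $R\geq 1$ and almost every IET $S$, define
\[
\varphi_R(S)=
\begin{cases}
\log\max\big\{|B_N(S)v| : v\in E_{cs}(S),\ |v|=1,\ |\partial v|\le 1/R\big\} & \text{if } S\in G_R,\\[2pt]
\log\|B_N(S)\| & \text{if } S\notin G_R.
\end{cases}
\]
These functions are measurable and lie between the integrable functions $-\log\|B_N^{-1}\|$ and $\log\|B_N\|$. For large $R$ we have $S\in G_R$. By \eqref{eq:ker}, the compact sets over which the maximum is taken decrease to the unit sphere of $E_s(S)$. So $\varphi_R\to\log\|B_N|_{E_s}\|$ almost everywhere, and by dominated convergence we can fix $R$ with $\int\varphi_R\,d\mathfrak m<0$.

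By Birkhoff's theorem, almost every $T_0$ satisfies
\begin{equation}\label{eq:birk}
\lim_{M\to\infty}\frac1M\sum_{n<M}\varphi_R(\cZ^nT_0)<0 .
\end{equation}
Since $\varphi_R\ge0$ outside $G_R$, such a $T_0$ has infinitely many $R$-good times. This settles the case $\omega\in E_s(T_0)$, where $\omega^{(n)}\to0$.

Now let $\omega\in E_{cs}(T_0)\setminus E_s(T_0)$, so that $\log|\omega^{(n)}|=o(n)$. We claim that
\[
|\omega^{(n)}|\le R\,|\partial\omega|\qquad\text{for infinitely many $R$-good times } n.
\]
Suppose not. Then for every large $n$, either $\cZ^nT_0\notin G_R$, or the unit vector $v=\omega^{(n)}/|\omega^{(n)}|\in E_{cs}(\cZ^nT_0)$ satisfies $|\partial v|=|\partial\omega|/|\omega^{(n)}|<1/R$, by \eqref{eq:inv}. In both cases
\[
\log|\omega^{(n+N)}|-\log|\omega^{(n)}|\le\varphi_R(\cZ^nT_0).
\]
The sum of the left-hand sides over $n<M$ telescopes to
\[
\sum_{j<N}\big(\log|\omega^{(M+j)}|-\log|\omega^{(j)}|\big)=o(M).
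\]
This contradicts \eqref{eq:birk} and proves the claim.
\end{proof}

\end{document}
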